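# The optimal index in the Bestvina–Feighn–Handel theorem on solvable subgroups of Out(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bestvina, Feighn and Handel proved that every solvable subgroup of $\mathrm{Out}(F_n)$ has a finitely generated free abelian subgroup of index at most $3^{5n^2}$. A theorem of Handel and Mosher lowers this bound to $|GL_n(\mathbb Z/3)|$. We determine the best possible bound for every $n$. For $n\ge3$ it is $2^n$ times the largest order of a solvable subgroup of $S_n$, which is less than $5.77^n$. For virtually solvable subgroups it is $2^n n!$.

## 1. Introduction

Bestvina, Feighn and Handel [BFH2] proved that every solvable subgroup $H\le \mathrm{Out}(F_n)$ has a finitely generated free abelian subgroup of index at most $3^{5n^2}$. Alibegović [A] gave another proof that $H$ is finitely generated and virtually abelian.

Handel and Mosher [HM2] proved that virtually abelian subgroups of the torsion-free group
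$$\mathrm{IA}_n(\mathbb Z/3)=\ker\big(\mathrm{Out}(F_n)\to GL_n(\mathbb Z/3)\big)$$
are abelian; see Guerch [Gue] for further developments. This gives the bound $|GL_n(\mathbb Z/3)|$, which lies between $\frac12 3^{n^2}$ and $3^{n^2}$ and is the best bound I know of in the literature.

For finite $H$, the question is how large $|H|$ can be. Wang and Zimmermann [WZ] showed that the largest order of a finite subgroup of $\mathrm{Out}(F_n)$ is $2^n n!$ for $n\ge3$.

Let $s_{\rm sol}(n)$ be the largest order of a solvable subgroup of $S_n$. Dixon [Di] proved that $s_{\rm sol}(n)\le24^{(n-1)/3}$, with equality when $n$ is a power of $4$.

**Theorem A.** *Let $n\ge3$ and $H\le\mathrm{Out}(F_n)$.*

1. *If $H$ is solvable, it has a finitely generated free abelian subgroup of index at most*
$$2^n s_{\rm sol}(n)\ \le\ 2^n\,24^{(n-1)/3}\ <\ 5.77^n .$$
2. *If $H$ is virtually solvable, it has a finitely generated free abelian subgroup of index at most $2^n n!$.*

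*The bounds $2^ns_{\rm sol}(n)$ and $2^nn!$ are attained for every $n\geq 3$. They also hold, and are attained, in $\mathrm{Aut}(F_n)$ for every $n\ge1$. In $\mathrm{Out}(F_2)$ the optimal bound is $12$ in both cases.*

For $n=3$ and $n=4$ the optimal bounds are $48$ and $384$, whereas $|GL_n(\mathbb Z/3)|$ is $11232$ and $24261120$. By the Tits alternative [BFH1], part 2 applies to every subgroup that does not contain $F_2$. As in [BFH2], the free abelian subgroup is not asserted to be normal. Section 8 shows that the bounds remain optimal up to a factor $n$ if the abelian subgroup is allowed to have torsion.

**Method and credits.** We use the qualitative theorem of [BFH2] as an input. We find an $H$-invariant graph of groups decomposition of $F_n$, choose subgroups of controlled index at its vertices, and glue them. To make the induction work, we also require that the free abelian subgroup sends no conjugacy class to its inverse.

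Section 4 follows the Stallings–Dunwoody approach to Nielsen realization, as in [HK]. The tree in Section 5 is a variant of the dynamical decomposition of Guirardel and Horbez [GH3, §8]. Its construction uses transverse families in the manner of Reynolds [R], and a fixed-subtree argument of Guirardel and Levitt (see [HW, §5]). The treatment of twists in Section 7 is related to [L] and [Gue].

## 2. Conventions and the inductive statement

We prove both parts of Theorem A together.

- In the *solvable setting*, $H$ and all finite groups whose orders we estimate are solvable, and $s(m)=s_{\rm sol}(m)$.
- In the *general setting*, $s(m)=m!$.

Put $f(m)=2^ms(m)$, with $f(0)=1$. Direct products, wreath products and point stabilizers give
$$f(a)f(b)\le f(a+b),\qquad f(a)^m s(m)\le f(am)\ \ (a\ge1),\qquad s(k)\le k\,s(k-1)\le f(k-1). \tag{1}$$
We have $s(3)=6$, $s(4)=24$, $s(5)\ge24$, $s(6)\ge48$ and $s(m+4)\ge24s(m)$. Hence
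$$f(n)\ge12\cdot4^{n-2}\ge12(n-1)\qquad(n\ge3). \tag{2}$$

For $n\geq 2$ we identify $F_n$ with $\mathrm{Inn}(F_n)$, and write $\tilde H$ for the preimage of $H$ in $\mathrm{Aut}(F_n)$. A *lift* of an outer automorphism is an automorphism representing it. A *free splitting* is a minimal action of $F_n$ on a simplicial tree, with trivial edge stabilizers and no global fixed point. The group $H$ *preserves* it if the action extends to $\tilde H$. The symbols $G_v$ and $G_e$ denote stabilizers in $F_n$. Graph automorphisms act on vertices and oriented edges.

We use the following classical facts.

- **(F1)** Finite subgroups of $\mathrm{Out}(F_n)$ act faithfully on $H_1(F_n)$ [BT].
- **(F2)** For $n\geq 2$, a finite subgroup of $\mathrm{Out}(F_n)$ is realized by automorphisms of a finite connected graph of rank $n$ without valence-one vertices. A finite subgroup of $\mathrm{Aut}(F_n)$ is realized on a graph with a fixed base vertex (Culler, Khramtsov, Zimmermann; see [C]).
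- **(F3)** Suppose an automorphism of a finite connected graph acts trivially on $H_1$. It is the identity if it fixes some vertex and all valence-one vertices. It is also the identity if the graph has rank at least $2$ and no valence-one vertices.
- **(F4)** The fixed subgroup of an automorphism of $F_n$ is finitely generated [Ge]. It is a free factor if the automorphism has finite order [DS].

Let $F$ be a finitely generated free group. A subgroup $B\le\mathrm{Out}(F)$ is *non-inverting* if no lift of an element of $B$ sends a nontrivial element of $F$ to its inverse. It is *good* if it is non-inverting and free abelian. Subgroups of odd order are non-inverting, since no nontrivial element of $F$ is conjugate to its inverse.

**Theorem B.** *Every finitely generated virtually abelian $H\le\mathrm{Out}(F_n)$ has a good subgroup of index at most $f(n)$, unless $n=2$ and $|H|=12$.*

*Proof for $n\le2$.* The cases $n\le1$ are clear. We have $\mathrm{Out}(F_2)=GL_2(\mathbb Z)$ and $f(2)=8$. Finite subgroups of $GL_2(\mathbb Z)$ have order $12$ or at most $8$.

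Suppose $H$ is infinite. The image of $H\cap SL_2(\mathbb Z)$ in $PSL_2(\mathbb Z)=\mathbb Z/2*\mathbb Z/3$ is $\mathbb Z$ or $D_\infty$. So $H$ has an infinite cyclic subgroup of index at most $8$ whose elements have positive real eigenvalues. The induced eigenvalues on the lower central quotients $\gamma_k/\gamma_{k+1}$ of $F_2$ are products of these, and so are positive. An inverted element of $\gamma_k\smallsetminus\gamma_{k+1}$ would give the eigenvalue $-1$. ∎

## 3. Automorphisms of finite graphs

**Lemma 3.1.** *Let a finite group $\Gamma$ act on a finite connected graph $X$, fixing a vertex. Then the image of $\Gamma$ in $GL(H_1(X))$ has order at most $f(b_1(X))$.*

*Proof.* We induct on the number of edges. Let $Y$ be the union of the orbit of an edge at the fixed vertex $x$.

If $Y$ consists of $r$ loops, then $\Gamma$ acts on $H_1(Y)$ by signed permutations, through a group of order at most $f(r)$.

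Otherwise $Y$ has $m$ further vertices, each joined to $x$ by $k$ edges. If $k=1$, then $H_1(Y)=0$. If $k\ge2$, the group induced on $Y$ has order at most $s(k)^ms(m)\le f(m(k-1))=f(b_1(Y))$.

An element of finite order that is trivial on $H_1(Y)$ and on $H_1(X/Y)$ is trivial on $H_1(X)$. Now apply induction to $X/Y$ and use (1). ∎

**Lemma 3.2.** *Let $X$ be a finite connected graph with integer vertex weights $r_v\ge0$, where $r_v>0$ at every vertex of valence at most one. Let $\Gamma\le\mathrm{Aut}(X)$ preserve the weights. If $n=b_1(X)+\sum_v r_v\ge3$, then*
$$|\Gamma|\prod_v f(r_v)\le f(n).$$

*Proof.* **Case 1: some weight is positive.** Let $\Gamma'$ be the subgroup fixing all vertices of positive weight. By (F3) and Lemma 3.1, $|\Gamma'|\le f(b_1(X))$. If there are $m_r$ vertices of weight $r$, then $[\Gamma:\Gamma']\le\prod_{r\ge1}s(m_r)$. The claim follows from (1).

**Case 2: all weights vanish.** By (F3), $\Gamma$ acts faithfully on $H_1(X)$. We may therefore suppress valence-two vertices and collapse invariant forests. So assume that all valences are at least $3$ and that no invariant forest contains an edge.

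Suppose there is more than one edge orbit, and let $Y$ be the union of one of them. Its $m$ components have a common rank $r>0$. Collapse each component to a vertex of weight $r$. By Case 1, the group $\bar\Gamma$ induced on the resulting graph satisfies $|\bar\Gamma|f(r)^m\le f(n)$. The kernel of $\Gamma\to\bar\Gamma$ fixes a vertex in each component of $Y$ and acts faithfully on $H_1(Y)$. By Lemma 3.1 its order is at most $f(r)^m$, as required.

Now suppose $\Gamma$ is transitive on edges. If $X$ has one vertex, use Lemma 3.1. Otherwise $X$ has no loops, and its edges form $m$ bundles of $k$ parallel edges.

- If $m=1$, then $|\Gamma|\le2s(n+1)\le2(n+1)s(n)\le f(n)$.
- If $m,k\ge2$, then $\Gamma$ acts faithfully on unoriented edges. So $|\Gamma|\le s(k)^ms(m)\le f(m(k-1))\le f(n)$.

It remains to treat $k=1$. There are at most $6(n-1)$ oriented edges. Fix one and grow a spanning tree from it as follows. At step $i$, choose a vertex of the current tree that has $j_i\ge1$ neighbours outside the tree, and add the edges to all of them. Fixing these neighbours costs index at most $s(j_i)$. Thus
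$$|\Gamma|\le6(n-1)\prod_i s(j_i).$$
The final tree has at least $2+\sum(j_i-1)$ leaves. Each leaf meets at least two of the $n$ edges outside the tree, so there are at most $n$ leaves. Hence $\sum(j_i-1)\le n-2$.

In the general setting this gives $|\Gamma|\le6(n-1)(n-1)!\le2^nn!$. In the solvable setting Dixon's bound gives $s(j)\le3^{j-1}$. Then $|\Gamma|\le6(n-1)3^{n-2}\le12\cdot4^{n-2}\le f(n)$ by (2). ∎

## 4. Virtually invariant free splittings

A *cut* in a graph is a set of vertices that is infinite, has infinite complement, and is joined to its complement by finitely many edges. We use Dunwoody's theorem ([Du]; [DD, Ch. II]):

> A connected graph that has a cut has a nonempty family of cuts, invariant under automorphisms and complementation, which is isomorphic, as an ordered set with complementation, to the set of half-trees of a simplicial tree.

The graph need not be locally finite. The tree is called a *structure tree*.

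**Lemma 4.1.** *Let $n\ge2$. If a finite-index subgroup $A$ of $H\le\mathrm{Out}(F_n)$ preserves a free splitting, then $H$ preserves a free splitting.*

*Proof.* Let $e$ be an oriented edge and $x$ a vertex of an $A$-invariant free splitting. Consider the set of $g\in F_n$ such that $gx$ lies on the positive side of $e$. Since edge stabilizers are trivial, only finitely many edges of the Cayley tree join this set to its complement. Its limit set $U_e\subset\partial F_n$ is therefore clopen. It is independent of $x$. It is nonempty and proper, because $e$ lies on an axis. Moreover $\alpha U_e=U_{\alpha e}$ for $\alpha\in\tilde A$.

Let $\mathcal E$ consist of the $\tilde H$-translates of $U_e$ and of its complement. It is a finite union of $F_n$-orbits. Hence, for a visual metric and any $\epsilon>0$, only finitely many $U\in\mathcal E$ have both $U$ and $U^c$ of diameter at least $\epsilon$.

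It follows that only finitely many members of $\mathcal E$ lie between two given members. It also follows that each $U\in\mathcal E$ crosses only boundedly many $W\in\mathcal E$, where crossing means that $U$ and $U^c$ each meet both $W$ and $W^c$. By north–south dynamics on $\partial F_n$, each $U\in\mathcal E$ has trivial stabilizer in $F_n$ and contains infinitely many members of $\mathcal E$.

Sageev's construction [S] now gives a CAT(0) cube complex with an $\tilde H$-action. Its half-spaces correspond to $\mathcal E$, and its maximal cubes correspond to maximal pairwise crossing families of walls $\{U,U^c\}$. Each wall lies in finitely many such families. So the $1$-skeleton $\Theta$ has finite quotient by $F_n$, its edges have trivial stabilizers in $F_n$, and its half-spaces are cuts.

Thus $\tilde H$ acts on a structure tree of $\Theta$. The stabilizer in $F_n$ of a cut permutes a finite nonempty set of edges of $\Theta$, so it is trivial.

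If $F_n$ fixed a vertex of the structure tree, an edge at that vertex would give a cut $D$ with $gD\cap D=\emptyset$ for all $g\ne1$. This is impossible, since $D$ is infinite and $\Theta/F_n$ is finite. The minimal $F_n$-subtree is therefore a free splitting preserved by $H$. ∎

## 5. An invariant tree when no free splitting is preserved

**Proposition 5.1.** *Let $n\ge3$. Suppose that $H\le\mathrm{Out}(F_n)$ is finitely generated and virtually abelian, and preserves no free splitting. Then $\tilde H$ acts on a simplicial tree $S$, possibly a single vertex, with $S/F_n$ finite and all $G_v$ and $G_e$ finitely generated. The vertices are invariantly divided into active and peripheral ones, and each edge joins one of each kind. Moreover:*

**(T1)** *Edge stabilizers are nontrivial. Stabilizers of peripheral vertices have rank between $1$ and $n-1$, and distinct peripheral vertices have trivially intersecting stabilizers.*

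*For each active vertex $v$, with $G=G_v$, the following hold.*

**(T2)** *The group $G$ is nonabelian and $G=E_1*\dots*E_a*F_w$. Here $E_1,\dots,E_a\ne G$ are the stabilizers of representatives of the $a\ge0$ orbits of edges at $v$. An element of $\tilde H$ centralizing $G$ fixes $v$ and all edges at $v$.*

**(T3)** *If $\alpha\in\tilde H$ fixes two distinct edges at $v$, then $\alpha^2$ centralizes $G$.*

**(T4)** *The vertex has free type or surface type. In surface type, $G=\pi_1\Sigma$ for a compact surface with $a+b$ boundary components, where $b\ge1$. The $E_i$ are the boundary subgroups of $a$ of these components, and $\mathrm{Stab}_{\tilde H}(v)$ permutes the boundary subgroups.*

*Call an element of $G$ special if it is conjugate into some $E_i$ or, in surface type, into any boundary subgroup.*

**(T5)** *The image of $\mathrm{Stab}_{\tilde H}(v)$ in $\mathrm{Out}(G)$ is infinite and virtually cyclic. A nontrivial conjugacy class that is periodic under an infinite-order element of this image is special.*

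The proof occupies the rest of this section.

### 5.1. Results used

Choose a normal abelian subgroup $A\le H$ of finite index, contained in $\mathrm{IA}_n(\mathbb Z/3)$. By Lemma 4.1, $A$ preserves no free splitting. This has the following consequence.

**(∗)** *If $\tilde A$ acts on a simplicial tree, then every edge separating two vertices with nontrivial $F_n$-stabilizers has nontrivial $F_n$-stabilizer.*

Otherwise, collapsing all edges with nontrivial stabilizer and passing to the minimal subtree would give an $A$-invariant free splitting.

Let $\mathcal F$ be a maximal proper $A$-invariant free factor system, possibly empty. It is nonsporadic, because the stabilizer of a sporadic system preserves the associated one-edge free splitting. We use the following results. An *arc* means a nondegenerate compact segment.

- **(R1)** $A$ contains an element $\phi$ that is fully irreducible relative to $\mathcal F$ ([HM1, Theorem A]; [GH2, Theorem 7.1]).

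- **(R2)** $\phi$ acts with north–south dynamics on the projectivized closure of outer space relative to $\mathcal F$ ([Gup]; [LL] if $\mathcal F=\emptyset$). This closure contains all nontrivial minimal $F_n$-actions on $\mathbb R$-trees with trivial arc stabilizers in which $\mathcal F$ is elliptic [Ho1].

- **(R3)** One of the two fixed points of $\phi$ is represented by a tree $T$ that is arational relative to $\mathcal F$. On the stabilizer of $[T]$ in $\mathrm{Out}(F_n,\mathcal F)$, the stretch homomorphism $\lambda$ has cyclic image, and $\lambda(\phi)\ne1$ [GH2, Theorems 3.4 and 4.1, Lemma 6.2, Proposition 6.3, Corollary 6.12].

- **(R4)** $T$ has trivial arc stabilizers and is *mixing*: every arc is covered by finitely many translates of any other arc. One of the following holds ([R]; [Ho2, §4]; [GH1, §11]).
  - *Free type.* The nontrivial point stabilizers are the conjugates of the factors of $\mathcal F$.
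  - *Surface type.* $T$ is covered by the translates of a subtree $Y_\Sigma$, and distinct translates meet in at most one point. The stabilizer of $Y_\Sigma$ is $\pi_1\Sigma$ for a compact surface $\Sigma$, and $Y_\Sigma$ is dual to an arational measured foliation on $\Sigma$. The nontrivial point stabilizers of $T$ are the conjugates of the factors of $\mathcal F$ and of one "unused" boundary subgroup $\langle c\rangle$. The point fixed by $c$ lies in only one translate of $Y_\Sigma$.

- **(R5)** $T$ has finitely many orbits of directions at branch points [GaL]. An equivariant map $p$ from the Cayley tree to $T$, linear on edges, has bounded backtracking: for some $C$, each $p([y,y'])$ lies within $C$ of $[p(y),p(y')]$ [GJLL].

A subgroup is *elliptic* if it fixes a point of $T$. Since arc stabilizers are trivial, this is equivalent to each of its elements being elliptic. A non-elliptic subgroup $J$ has a minimal subtree $T_J$.

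Let $\mathcal P_1$ be the set of nontrivial point stabilizers of $T$, and let $\mathcal P_1,\dots,\mathcal P_k$ be its distinct $H$-translates. The group $A$ preserves each of them. Put
$$H^*=\mathrm{Stab}_H(\mathcal P_1),\qquad H^+=\mathrm{Stab}_H([T]).$$
Since $A$ commutes with $\phi$, (R2) gives $A\le H^+\le H^*$. For $h\in H^*$, the tree $hT$ lies in the closure described in (R2). It is projectively fixed by $hAh^{-1}=A$, and hence by $\phi$. Therefore
$$[H^*:H^+]\le2. \tag{3}$$
The group $\tilde H^+$ acts on $T$ by homotheties. The group $\lambda(H^+)$ is infinite cyclic, since it contains $\lambda(A)$ with finite index.

### 5.2. Admissible subgroups

Call a nondegenerate subtree $Y\subset T$ *transverse* if, for $g\in F_n$, we have $gY=Y$ whenever $gY\cap Y$ contains an arc.

**Lemma 5.2.** *Let $Y$ be transverse, with stabilizer $J\le F_n$. Then $Y$ is closed, $J$ is nonabelian and non-elliptic, and $Y=T_J$. For $g\notin J$, the group $J\cap gJg^{-1}$ is elliptic.*

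*Proof.* Let $I\subset Y$ be an arc. By mixing, any arc $I'\subset\bar Y$ is covered by finitely many translates $gI$ that each meet $I'$ in an arc. All these $g$ lie in $J$. Thus $Y$ is closed and is the union of the $J$-translates of $I$.

Since $I$ can be arbitrarily short, $J$ has dense orbits in $Y$. So $J$ is neither elliptic nor cyclic. Taking $I\subset T_J$ gives $Y=T_J$. Finally, a hyperbolic element of $J\cap gJg^{-1}$ has its axis in $Y\cap gY$, which forces $g\in J$. ∎

Call $J\le F_n$ *admissible* if:

- $J$ is finitely generated and non-elliptic;
- $J\cap gJg^{-1}$ is elliptic for every $g\notin J$;
- the conjugacy class of $J$ has finite $H$-orbit.

This notion depends on $T$ only through $\mathcal P_1$, so it is $H^*$-invariant.

**Lemma 5.3.** *If $J$ is admissible, then $T_J$ is transverse with stabilizer $J$.*

*Proof.* Let $R_J$ be the minimal subtree of $J$ in the Cayley tree, so that $T_J\subset p(R_J)$. For $g\notin J$, let $Z_g=R_J\cap gR_J$ if this is nonempty. Otherwise let $Z_g$ be the point of $R_J$ nearest to $gR_J$. Every segment from $R_J$ to $gR_J$ meets $Z_g$. By bounded backtracking, $T_J\cap gT_J$ lies within $C$ of $p(Z_g)$.

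The fibre product of the finite graph $R_J/J$ with itself over the rose is finite. Hence $R_J\cap gR_J$ is nonempty for only finitely many double cosets $JgJ$, and it is then cocompact under $J\cap gJg^{-1}$. That group is elliptic, so $p(Z_g)$ is bounded. Thus the diameters of the sets $T_J\cap gT_J$, for $g\notin J$, are uniformly bounded.

A lift of a positive power of $\phi$ normalizes $J$. It permutes these sets and scales their diameters by a factor different from $1$. So none of them contains an arc. ∎

**Lemma 5.4.** *Given finitely many admissible subgroups, they have conjugates $J_1,\dots,J_m$ whose intersection $G$ is non-elliptic. The group $G$ is unique up to conjugacy and finitely generated, and $T_G$ is transverse with stabilizer $G$.*

*Proof.* By mixing, we can choose the conjugates so that $Y=\bigcap T_{J_i}$ contains an arc. By Lemma 5.3, $Y$ is transverse with stabilizer $G=\bigcap J_i$. Now apply Lemma 5.2 and Howson's theorem.

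Suppose other conjugates $J_i'$ share a hyperbolic element. After a simultaneous conjugation, its axis meets $Y$ in an arc. Then $T_{J_i'}=T_{J_i}$, so $J_i'=J_i$ for all $i$. ∎

We need three kinds of admissible subgroups.

**(a) A fixed subgroup.** For an arc $I$, let $L(I)$ be its pointwise stabilizer in $\tilde H^+$. This group injects into $H$. Since $H$ satisfies the ascending chain condition on subgroups, we can choose $I$ so that the image $K_0$ of $L=L(I)$ is maximal.

Every arc $I'$ has an $F_n$-translate meeting $I$ in an arc $I''$, and $L(I'')=L$ by maximality. So the image of $L(I')$ lies in $K_0$. In particular, $L(I')=L$ for every arc $I'$ in the fixed subtree $Y_0$ of $L$.

It follows that if $\alpha\in\tilde H^+$ and $\alpha Y_0\cap Y_0$ contains an arc, then $\alpha$ normalizes $L$ and $\alpha Y_0=Y_0$. Thus $Y_0$ is transverse. By mixing, $\tilde H^+$ permutes its $F_n$-translates.

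An element of $F_n$ normalizing $L$ centralizes it, because $L\cap F_n=1$. So the stabilizer of $Y_0$ is the fixed subgroup $\mathrm{Fix}(L)\le F_n$. This is finitely generated by (F4) and Howson's theorem, since $L$ is finitely generated. By Lemma 5.2 it is admissible.

We also note that
$$K_0\text{ has finite index in }K=\ker(\lambda|_{H^+}). \tag{4}$$
Indeed, by (R5) a finite-index subgroup of $K$ fixes an $F_n$-orbit of directions. Each element of this subgroup has a lift that is an isometry fixing a point and a direction at that point. Such a lift fixes an arc.

**(b) Members of $\mathcal P_j$ for $j\ne1$.** Write $\mathcal P_j=h\mathcal P_1$. Suppose all its members were elliptic. Then $h$ would map the set of elliptic elements into itself. Since a power of $h$ preserves this set, so would $h$, giving $\mathcal P_j=\mathcal P_1$. So some member of $\mathcal P_j$ is non-elliptic. It is finitely generated and malnormal, and its conjugacy class has finite $H$-orbit. Thus it is admissible.

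**(c) The group $\pi_1\Sigma$, in surface type.** The tree $Y_\Sigma$ is indecomposable. Consequently it is contained in every transverse subtree with which it shares an arc [Gu2, §1]. The same holds for its images under $\tilde H^+$. By mixing, $\tilde H^+$ therefore permutes the $F_n$-translates of $Y_\Sigma$. By Lemma 5.2, $\pi_1\Sigma$ is admissible.

Take the subgroup in (a), one subgroup as in (b) for each $j\ne1$, and the subgroup in (c) if it exists. Apply Lemma 5.4 to representatives of the finitely many $H^*$-translates of their conjugacy classes. We obtain a nonabelian subgroup $G$ whose conjugacy class $\mathcal G_1$ is $H^*$-invariant.

Put $Y=T_G$. After conjugating, we may assume that $G\le\mathrm{Fix}(L)$ and $Y\subset Y_0$. In surface type, $Y$ is contained in a translate of $Y_\Sigma$, and so equals it by (c). In that case $G$ is a conjugate of $\pi_1\Sigma$.

If $h\mathcal P_1=\mathcal P_i$, put $\mathcal G_i=h\mathcal G_1$. This is well defined. Each member of $\mathcal G_i$ lies in a unique member of $\mathcal P_j$ for every $j\ne i$, and in no member of $\mathcal P_i$.

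### 5.3. Construction of the tree

For nonempty $I\subset\{1,\dots,k\}$, let $\mathcal P_I$ be the set of nontrivial intersections $\bigcap_{i\in I}P_i$ with $P_i\in\mathcal P_i$. Distinct members of $\mathcal P_I$ intersect trivially.

Let $S_I$ be the bipartite graph with active vertices $\bigsqcup_{i\in I}\mathcal G_i$ and peripheral vertices $\mathcal P_I$. An active and a peripheral vertex are adjacent when they intersect nontrivially. Each of these subgroups is its own normalizer in $F_n$, so it is the stabilizer of the corresponding vertex.

**Lemma 5.5.** *Each $S_I$ is a tree.*

*Proof.* The translates of $Y$ are closed subtrees that pairwise meet in at most one point, and finitely many of them cover any arc. Form the incidence graph between these translates and the points lying in at least two of them. It is a tree, the *skeleton* of the covering [Gu1, §4]. By (∗), all its edges have nontrivial stabilizers. Attach, as leaves, the remaining points of $T$ with nontrivial stabilizer. The result is $S_{\{1\}}$. Translating by $H$ shows that every $S_{\{j\}}$ is a tree.

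Suppose $S_I$ is a tree and $j\notin I$. For $P\in\mathcal P_I$, let $Z_P$ be the subgraph of $S_{\{j\}}$ spanned by the vertices that meet $P$ nontrivially. Its active vertices are the members of $\mathcal G_j$ contained in $P$. Its peripheral vertices $P'$ correspond to the members $P\cap P'$ of $\mathcal P_{I\cup\{j\}}$ contained in $P$.

Hence $S_{I\cup\{j\}}$ is obtained from $S_I$ by replacing each $P$ with $Z_P$. An edge from an active vertex $G'$ to $P$ is reattached to the member of $\mathcal P_j$ containing $G'$. In particular, $Z_P$ is nonempty.

If we instead replace each $P$ with the convex hull of $Z_P$ in $S_{\{j\}}$, we obtain a tree with an $\tilde A$-action. An edge of this hull outside $Z_P$ would have trivial stabilizer in $P$, and would separate two vertices of $Z_P$. By (∗) there is no such edge. So each $Z_P$ is a tree, and so is $S_{I\cup\{j\}}$. ∎

In free type, let $S=S_{\{1,\dots,k\}}$. In surface type, let $S$ be obtained from this tree by deleting all peripheral vertices of valence one, together with their edges.

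The unused boundary subgroup $\langle c\rangle$ is among the deleted vertices. Indeed, it lies in a member of $\mathcal G_1$, so it belongs to $\mathcal P_{\{1,\dots,k\}}$. It meets only one member of $\mathcal G_1$ nontrivially, by (R4). A member of $\mathcal G_j$ with $j\neq1$ that met it nontrivially would be contained in it, which is impossible.

The group $\tilde H$ acts on $S$, transitively on active vertices. So it suffices to check (T2)–(T5) at the vertex $G$.

**(T1).** A peripheral vertex group is cyclic or is an intersection of proper free factors. So its rank is less than $n$. The other assertions hold by construction.

**(T2).** Before deletion, the edges at $G$ correspond to the groups $P\in\mathcal P_1$ with $G\cap P\ne1$, and their stabilizers are these intersections. For each retained edge, $P$ is conjugate to a factor of $\mathcal F$. The Kurosh theorem gives the free product decomposition, and also shows that $S/F_n$ is finite. Each $E_i$ is elliptic, so $E_i\ne G$. Edges at $G$ are determined by their stabilizers, which gives the last assertion.

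**(T3).** An element $\alpha\in\tilde H$ normalizing $G$ lies in $\tilde H^*$, because $\mathcal P_1$ is the only $\mathcal P_j$ with no member containing $G$. By (3), $\alpha^2$ acts on $T$ as a homothety. If $\alpha$ fixes two edges at $G$, then $\alpha^2$ fixes two points of $Y\subset Y_0$, and hence the arc between them. So $\alpha^2\in L$, and $L$ centralizes $G$.

**(T4).** In surface type, the nontrivial groups $G\cap P$ with $P\in\mathcal P_1$ are exactly the boundary subgroups. The normalizer of $G$ in $\tilde H$ permutes them.

**(T5).** The group $K_0$ has trivial image in $\mathrm{Out}(G)$. By (4), the image of $H^+$ is finite-by-cyclic. Elements with $\lambda\ne1$ scale translation lengths in $T$. So they have infinite order in $\mathrm{Out}(G)$, and their periodic classes are elliptic, hence special. Any element of infinite order in the image has a power represented by such an element.

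This proves Proposition 5.1. ∎

## 6. The index at an active vertex

**Lemma 6.1.** *Let $v$ be an active vertex, with $G=E_1*\dots*E_a*F_w$. Let $M$ be a finite-index subgroup of the image in (T5). Suppose that $M$ fixes each conjugacy class $[E_i]$, and that no lift of an element of $M$ inverts a nontrivial element of any $E_i$. Then $M$ has a good subgroup of index at most $f(w)$.*

*Proof.* An infinite virtually cyclic group maps onto $\mathbb Z$ or $D_\infty$ with finite kernel. It therefore has an infinite cyclic subgroup whose index equals the order of one of its finite subgroups. By (T5), an infinite cyclic subgroup of $M$ is good provided it inverts no nontrivial special element.

So it suffices to find a finite-index subgroup $M'\le M$ that inverts no nontrivial special element and satisfies
$$[M:M']\,|Q|\le f(w)\qquad\text{for every finite }Q\le M'. \tag{5}$$

Note that if $a=0$, then $G=F_n$ and $w=n\ge3$. In surface type we use the Dehn–Nielsen–Baer and Nielsen realization theorems ([Z], [K]): elements of $M$ are represented by homeomorphisms of $\Sigma$, and finite subgroups by finite groups of homeomorphisms.

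**Case 1: $a\ge1$, and either $v$ has free type or $\Sigma$ is orientable.** Take $M'=M$. In the orientable case, $M$ preserves an oriented boundary class. So it preserves the orientation of $\Sigma$ and inverts no special element.

Let $Q\le M$ be finite. We apply the relative Karrass–Pietrowski–Solitar theorem of Hensel and Kielak [HK]. It says that the preimage of $Q$ in $\mathrm{Aut}(G)$ acts on a simplicial tree $R$ in which $G$ has trivial edge stabilizers, and the nontrivial vertex stabilizers in $G$ are the conjugates of the $E_i$. Take $R$ minimal, and call the vertices with nontrivial stabilizer *marked*.

The graph $R/G$ has rank $w$. The group $Q$ fixes its marked vertices, and these include all its valence-one vertices. By Lemma 3.1, it suffices to show that $Q$ acts faithfully on $H_1(R/G)$.

Suppose $q\in Q$ acts trivially on $H_1(R/G)$. By (F3) it acts trivially on $R/G$. Take a shortest path in $R$ from the vertex fixed by $E_i$ to another marked vertex. Let $\alpha$ be the lift of $q$ fixing its first edge. Since the interior vertices of the path have trivial stabilizers in $G$, $\alpha$ fixes the whole path.

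Thus $\alpha$ normalizes the stabilizers of two distinct edges of $S$ at $v$. By (T3), $\alpha^2=1$ on $G$. For $y\in E_i$, the element $y\,\alpha(y)^{-1}\in E_i$ is then inverted by $\alpha$, so it is trivial. Hence $q$ acts trivially on each $H_1(E_i)$.

It also acts trivially on $H_1(G)/\bigoplus_i H_1(E_i)=H_1(R/G)$. Having finite order, it acts trivially on $H_1(G)$. So $q=1$ by (F1).

**Case 2: $a=0$ and $v$ has free type.** Take $M'=M$. Then (5) follows from (F2) and Lemma 3.2.

**Case 3: $\Sigma$ is nonorientable and $a+b\ge2$.** If $\Sigma$ has $g$ crosscaps, then $w=g+b-1$. Let $M'$ be the subgroup preserving every boundary component together with its orientation. The group $M$ already does this for the components corresponding to the $E_i$. It acts on the others by signed permutations, so $[M:M']\le f(b)$.

Realize a finite subgroup $Q\le M'$ on $\Sigma$. It acts freely on each boundary circle. Cap off all but two boundary components by discs and extend the action. The resulting surface has Euler characteristic $-g$.

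The quotient orbifold has two genuine boundary circles. Its underlying surface is not an annulus, since otherwise the orbifold would have no mirrors and $\Sigma$ would be orientable. So its orbifold Euler characteristic is at most $-1$, and $|Q|\le g\le f(g-1)$. Now (5) follows from (1).

**Case 4: $a=0$, $v$ has surface type, and $\Sigma$ is orientable or $b=1$.** If $\Sigma$ is orientable, let $M'$ be the orientation-preserving subgroup. Otherwise let $M'$ be the subgroup preserving the orientation of the unique boundary component. In both cases $[M:M']\le2$.

A finite subgroup $Q\le M'$ acts freely on $\partial\Sigma$. So $\Sigma/Q$ is a hyperbolic orbifold whose nonempty genuine boundary consists of circles. Such an orbifold has Euler characteristic at most $-1/6$. Thus $|Q|\le6(n-1)$, and (5) follows from (2). ∎

## 7. Gluing

Let $H\le\mathrm{Out}(F_n)$ be finitely generated and virtually abelian, with $n\geq2$. Let $S$ be either a free splitting preserved by $H$ (the *split case*) or the tree of Proposition 5.1 (the *nonsplit case*). In the split case no vertex is called active.

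Put $X=S/F_n$, and let $\Gamma$ be the image of $H$ in $\mathrm{Aut}(X)$. Give each active vertex the weight $r_v=w$ from (T2). Give every other vertex the weight $r_v=\operatorname{rk}G_v$.

**Proposition 7.1.** *Assume Theorem B in ranks less than $n$. Then $H$ has a good subgroup of index at most $|\Gamma|\prod_{v\in X}f(r_v)$.*

*Proof.* Let $H_0=\ker(H\to\Gamma)$. Every element of $H_0$ has a lift fixing any prescribed vertex or oriented edge of $S$. Restricting such lifts gives homomorphisms $\rho_v:H_0\to\mathrm{Out}(G_v)$.

A non-active vertex group has rank less than $n$. Call such a vertex *exceptional* if $r_v=2$ and $|\rho_v(H_0)|=12$. In that case let $B_v\le\rho_v(H_0)$ be the subgroup of order $3$, which has index $4\le f(2)$. At every other non-active vertex of $X$, let $B_v\le\rho_v(H_0)$ be a good subgroup of index at most $f(r_v)$. Let $H'$ be the intersection of the groups $\rho_v^{-1}(B_v)$ over the non-active vertices.

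At an active vertex $v$, the group $\rho_v(H')$ satisfies the hypotheses of Lemma 6.1. Indeed, by (T1), a lift inverting a nontrivial element of an edge group fixes the peripheral endpoint $u$ of that edge, whereas $B_u$ is non-inverting. So we may choose a good subgroup $B_v\le\rho_v(H')$ of index at most $f(r_v)$.

The group $B=\bigcap_v\rho_v^{-1}(B_v)$ has the required index, and every $B_v$ is abelian and non-inverting. We show that $B$ is good. This is clear if $S$ is a single vertex, so assume it is not. Let $N$ be the intersection of the kernels of the maps $\rho_v|_B$. Then $B/N$ is abelian.

**Step 1: $N$ is torsion-free and central in $B$.** For $b\in N$ and an edge $e$ of $S$, define a lift $\beta_e(b)$ fixing $e$ as follows.

- In the split case, it is the unique lift fixing $e$.
- In the nonsplit case, it is the unique lift centralizing the stabilizer of the active endpoint of $e$.

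By uniqueness, $\beta_e$ is a homomorphism, and for every lift $\eta$ of an element $h\in B$,
$$\eta\,\beta_e(b)\,\eta^{-1}=\beta_{\eta e}(hbh^{-1}). \tag{6}$$
We construct homomorphisms from $N$ to torsion-free cyclic groups that are invariant under conjugation by $B$.

Suppose $G_v$ is nonabelian and $e$ is an edge at $v$. Then $\beta_e(b)$ acts on $G_v$ as conjugation by a unique element $c_{v,e}(b)\in G_v$. The homomorphism $c_{v,e}$ has virtually abelian image in a free group, so its image is cyclic. Choosing $\eta$ to fix $e$ in (6) gives $c_{v,e}(hbh^{-1})=\eta(c_{v,e}(b))$. So $\eta$ preserves this cyclic group. It fixes it pointwise, since $B_v$ is non-inverting. Thus $c_{v,e}$ is $B$-invariant.

Suppose $G_v$ is cyclic or trivial. Then it is central in $\mathrm{Stab}_{\tilde B}(v)$. So for edges $e,e'$ at $v$, the formula
$$z_{e,e'}(b)=\beta_e(b)\beta_{e'}(b)^{-1}\in G_v$$
defines a homomorphism. If $\eta$ fixes $v$, then $\eta e=xe$ for some $x\in G_v$, so $\beta_{\eta e}=x\beta_ex^{-1}=\beta_e$. The same holds for $e'$. By (6), $z_{e,e'}$ is $B$-invariant.

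If all these homomorphisms vanish on $b$, then $\beta_e(b)$ agrees on adjacent edges, so it is independent of $e$. By (6) it commutes with $F_n$, and hence $b=1$. The homomorphisms are therefore jointly injective, which proves Step 1.

**Step 2: $B$ is free abelian.** Let $b\in B$ have finite order. Then $\rho_v(b)=1$ at every non-exceptional vertex. Let $v$ be exceptional, and let $e$ be an edge at $v$. We claim that $b$ has a finite-order lift $\beta$ that fixes $v$ and a nontrivial element of $G_v$.

In the nonsplit case, take the lift centralizing the stabilizer of the active endpoint of $e$. It fixes $G_e\ne1$ pointwise.

In the split case, the lifts fixing $e$ form a subgroup isomorphic to $H_0$. Let $\beta$ be the lift of $b$ in this subgroup. The image of the subgroup in $\mathrm{Aut}(G_v)$ is virtually abelian, and maps onto a group of order $12$ in $\mathrm{Out}(G_v)$. Finite subgroups of $\mathrm{Aut}(F_2)$ have order at most $8$, by (F1), (F2) and Lemma 3.1. So this image meets $\mathrm{Inn}(G_v)$ in an infinite cyclic normal subgroup. Since $B_v$ is non-inverting, $\beta$ fixes its generator. This proves the claim.

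By (F4), $\beta$ fixes a nontrivial free factor of $G_v$ pointwise. So $\rho_v(b)$ has the eigenvalue $1$. Elements of order $3$ in $GL_2(\mathbb Z)$ do not, so $\rho_v(b)=1$. Thus $b\in N$, and $b=1$ by Step 1.

Hence $B$ is torsion-free, nilpotent of class at most two, and virtually abelian. For $x,y\in B$ and suitable $m\geq1$, we have $[x,y]^{m^2}=[x^m,y^m]=1$. So $B$ is abelian. Being finitely generated, it is free abelian.

**Step 3: $B$ is non-inverting.** Suppose a lift $\sigma$ of some $b\in B$ inverts an element $g\ne1$.

Suppose first that $g$ is elliptic in $S$. Its fixed subtree is a single vertex in the split case, and has diameter at most $2$ in the nonsplit case, by (T1). The element $\sigma$ preserves this subtree and inverts no edge. So it fixes a vertex $v$ with $g\in G_v$. This contradicts the fact that $B_v$ is non-inverting.

So $g$ is hyperbolic, and $\sigma$ reflects its axis. It fixes a vertex $v$ of the axis and exchanges the two edges $e,e'$ of the axis at $v$. Its square fixes the axis pointwise.

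*The split case.* Write $\sigma=x\beta$, where $\beta$ is the lift fixing $e$ and $1\ne x\in G_v$. Since $\sigma^2=x\beta(x)\beta^2$ fixes $e$, we get $\beta(x)=x^{-1}$. This is a contradiction.

*The nonsplit case.* Let $u$ be the active endpoint of $e$. The element $\sigma^2$ fixes two edges at $u$. By (T3), $\rho_u(b)$ has finite order, so it is trivial. Let $\beta$ be the lift of $b$ centralizing $G_u$. Then $\sigma^2\beta^{-2}\in F_n$ fixes two edges at $u$, so $\sigma^2=\beta^2$ by (T1).

Write $\sigma=x\beta$ with $x\in G_v$. We claim that $\beta(x)=x$. This is clear if $v=u$. Otherwise choose $1\ne y\in G_e$. Since $\sigma^2(y)=y$, the automorphism $\sigma$ inverts $y\,\sigma(y)^{-1}\in G_v$. Hence $\sigma(y)=y=\beta(y)$, and so $x$ commutes with $y$. By uniqueness of roots in $F_n$, $\beta$ fixes $x$.

Now $\beta^2=\sigma^2=x^2\beta^2$, so $x=1$. Then $\sigma=\beta$ fixes $e$, a contradiction. ∎

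## 8. Proofs of the theorems

**Proof of Theorem B.** We induct on $n$. The cases $n\le2$ were treated in Section 2, so let $n\ge3$. Either $H$ preserves a free splitting or Proposition 5.1 applies. Consider the resulting weighted graph $X$ of Section 7. The Euler characteristic formula for a graph of groups gives
$$n=b_1(X)+\sum_v\operatorname{rk}G_v-\sum_e\operatorname{rk}G_e=b_1(X)+\sum_v r_v .$$
Vertices of valence at most one have positive weight. This follows from minimality in the split case, and from (T1) and (T2) in the nonsplit case. By Proposition 7.1 and Lemma 3.2, $H$ has a good subgroup of index at most $|\Gamma|\prod_v f(r_v)\le f(n)$. ∎

**Proof of Theorem A.** By [BFH2], virtually solvable subgroups of $\mathrm{Out}(F_n)$ are finitely generated and virtually abelian. So Theorem B gives the upper bounds for $\mathrm{Out}(F_n)$, including the bound $12$ for $n=2$.

Embed $\mathrm{Aut}(F_n)$ in $\mathrm{Out}(F_n*\langle t\rangle)$ by fixing $t$. The image preserves the free splitting whose quotient is a single loop with vertex group $F_n$, and it acts trivially on this quotient. Proposition 7.1 then gives the bound $f(n)$ for $\mathrm{Aut}(F_n)$, for every $n\ge1$.

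For sharpness, choose $K\le S_n$ of order $s(n)$, solvable in the solvable setting. The group $(\mathbb Z/2)^n\rtimes K$ acts on $F_n$ by inverting and permuting a basis. It embeds in both $\mathrm{Aut}(F_n)$ and $\mathrm{Out}(F_n)$. Its only free abelian subgroup is trivial, and has index $f(n)$. For $\mathrm{Out}(F_2)$, use the dihedral subgroup of order $12$ in $GL_2(\mathbb Z)$. ∎

**Remark (abelian subgroups with torsion).** The size of the bounds is not only due to finite groups. Let $n\ge3$ and $F_n=\langle a,x_1,\dots,x_{n-1}\rangle$. The automorphisms
$$a\mapsto a,\qquad x_i\mapsto a^{p_i}x_ia^{-q_i}$$
give a subgroup $\Lambda\cong\mathbb Z^{2n-2}/\mathbb Z(1,\dots,1)$ of $\mathrm{Out}(F_n)$.

Let $Q$ be generated by the inversions of the basis elements and by a group of $s(n-1)$ permutations of the $x_i$, solvable in the solvable setting. Then $Q$ normalizes $\Lambda$. Signed permutations of the $x_i$ permute the $2n-2$ coordinates, and inverting $a$ acts as $-1$. So $Q$ acts faithfully on $\Lambda\otimes\mathbb Q$.

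Every finite-index abelian subgroup of $\Lambda\rtimes Q$ therefore lies in $\Lambda$, and has index at least $2^ns(n-1)\ge f(n)/n$. Thus replacing "free abelian" by "abelian" in Theorem A could improve the bounds for $\mathrm{Out}(F_n)$ by a factor of at most $n$.
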